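\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}

\title{The sharp rate of convergence of convex mean curvature flow, without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rescaled mean curvature flow of a closed, strictly convex hypersurface in $\R^{n+1}$ tends to the sphere of radius $\sqrt n$. Ilmanen and Sesum showed that it does so at the exponential rate $2/n$, and that for $n\ge2$ this rate is optimal and the arrival time need not be $C^3$. We give short proofs of these three results. The rate comes from one differential inequality for the $L^2$ norm of the trace-free second fundamental form, in which Simons' identity supplies the constant. For curves, Wirtinger's inequality does the same job. The other two results come from the maximum principle with the barrier $x_1x_2$, which shows that every ellipsoid other than a sphere is an example.
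\end{abstract}

\section{Introduction}

Let $M_0\subset\R^{n+1}$, $n\ge1$, be a smooth, closed, embedded hypersurface which is strictly convex, in the sense that its principal curvatures are positive. Its mean curvature flow $M_t=F(M,t)$ is given by the embeddings that solve
\begin{equation}\label{eq-mcf}
\partial_tF=-H\nu ,
\end{equation}
where $\nu$ is the outer unit normal. We regard the second fundamental form $A$ as an endomorphism of the tangent bundle, with eigenvalues $\kappa_i$, and write
$$H=\tr A,\qquad \Ao=A-\frac Hn I .$$
We start from the following classical theorem, due to Huisken for $n\ge 2$ and to Gage and Hamilton for $n=1$. For this formulation see \cite[Chapters 3 and 8]{ACGL}.

\begin{theorem}[\cite{Hu84}, \cite{GH}]\label{thm-round}
The hypersurfaces $M_t$ stay strictly convex and contract to a point $x^*$ at a finite time $T$. As $s\to\infty$, the rescaled embeddings
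$$x(\cdot,s)=\frac{F(\cdot,t)-x^*}{\sqrt{2(T-t)}},\qquad s=-\frac12\ln(T-t),$$
converge in $C^\infty$ to an embedding $x_\infty$ onto the sphere $S^n$ of radius $\sqrt n$ about the origin.
\end{theorem}

We use only this qualitative statement and assume no rate. The rescaled flow $\tilde M_s=x(M,s)$ is defined for $s\ge s_0=-\frac12\ln T$ and satisfies
\begin{equation}\label{eq-rescaled}
\partial_sx=x-H\nu .
\end{equation}
For large $s$ it is the radial graph $|x|=\sqrt n+w$ of a function $w(\cdot,s)$ on $S^n$. Let $|\cdot|_k$ denote the $C^k$ norm with respect to a fixed metric on $M$ or on $S^n$. Our main purpose is to give a simple proof of the following theorem of Ilmanen and Sesum \cite{IS}.

\begin{theorem}\label{thm-rate}
Let $n\ge1$ and let $M_0$ be strictly convex. For every $k\ge0$ there is a constant $C_k$ such that, for all large $s$,
$$|x(\cdot,s)-x_\infty|_k+|w(\cdot,s)|_k\le C_ke^{-2s/n}.$$
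\end{theorem}

The rate is tied to the regularity of the arrival time $u$, which is defined on the region inside $M_0$ by $u=t$ on $M_t$ and $u(x^*)=T$. Huisken \cite{Hu93} showed that $u$ is $C^2$. Kohn and Serfaty \cite{KS} showed that it is $C^3$ when $n=1$ and asked about higher dimensions. In \cite{IS} the question is answered by constructing, for $n\ge2$, a flow whose arrival time is not $C^3$ and whose rate is exactly $2/n$. We show that ellipsoids already have both properties.

\begin{theorem}\label{thm-arrival}
Let $n\ge2$ and let $M_0$ be an ellipsoid other than a sphere. Then $u$ is not $C^3$ near $x^*$. Nor is it $C^{2,\alpha}$ near $x^*$ if $2/n<\alpha\le1$.
\end{theorem}

\begin{theorem}\label{thm-optimal}
The rate in Theorem \ref{thm-rate} is optimal for every $n\ge1$. If $M_0$ is an ellipsoid other than a sphere, then $|w(\cdot,s)|_0\ge ce^{-2s/n}$ for some $c>0$ and all large $s$.
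\end{theorem}

The earlier proofs known to us write the flow as $\partial_sw=(\Delta_{S^n}+2)w+Q(w)$, estimate the remainder $Q$, and separate the growing spherical harmonics from the decaying ones. In \cite{IS} this is done by a three-interval compactness argument. Strehlke \cite{St} constructs invariant manifolds by a contraction mapping, and Huang and Zhu \cite{HZ1} use Duhamel's formula and spectral projections. These last two papers also obtain asymptotic expansions, which we do not recover, and \cite{HZ1} proves that $u$ is always $C^{2,2/n}$ for $n\ge2$. Flows with the slowest rate are produced by constructions near the sphere in \cite{IS,St,HZ2}, and by generic perturbation in the work of Sun and Xue \cite{SX}.

We never use the equation for $w$. For $n\ge2$ we work with $\Ao$, which solves a linear equation with no remainder. It vanishes on spheres of every center and radius, so there are no growing modes to remove, and the plain energy estimate gives the sharp rate. The radius and the center are then recovered from two ordinary differential equations. For Theorems \ref{thm-arrival} and \ref{thm-optimal} there is no flow to construct, and one barrier suffices.

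The ingredients have the following sources. The two facts behind Lemma \ref{lem-poincare} are in \cite[Section 2]{Hu84}, and the idea of integrating Simons' identity to get a Poincar\'e-type inequality is used in \cite[Section 5]{Hu84}. Lin and Sesum \cite{LS} used the energy $\int|\Ao|^2$ to study the stability of the sphere. Our observation is that these tools give exactly the constant $2/n$. For curves, the use of Wirtinger's inequality follows Gage and Hamilton \cite{GH}. Hoffman, Ilmanen, Mart\'{\i}n and White \cite[Section 9]{HIMW} showed, for translators over ellipsoidal domains, that the Jacobi field of a rotation has the sign of $x_1x_2$. Proposition \ref{prop-ellipsoid} rests on a quantitative, parabolic form of that idea.

Section 2 contains the energy inequality. Theorem \ref{thm-rate} is proved in section 3, and Theorems \ref{thm-arrival} and \ref{thm-optimal} in section 4.

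\section{An energy inequality for the rescaled mean curvature flow}

From here on, all geometric quantities and integrals refer to $\tilde M_s$. The positive constants $c$ and $C$ may depend on the flow but not on $s$. By Theorem \ref{thm-round}, the induced metrics and their $C^k$ norms are uniformly equivalent to the fixed ones, all derivatives of $A$ are bounded, and
$$\epsilon(s):=\Big|A-\frac1{\sqrt n}I\Big|_1\longrightarrow0 .$$
After rescaling, the standard evolution equations \cite[Section 3]{Hu84} read
\begin{equation}\label{eq-evolution}
\partial_sA=\Delta A+(|A|^2-1)A,\qquad \partial_s\nu=\nabla H,\qquad \partial_s\,d\mu=(n-H^2)\,d\mu .
\end{equation}
Taking the trace and the trace-free part, we see that $H$ and $\Ao$ solve the same linear equation as $A$.

The number $2/n$ enters through the next lemma, since $\kappa_i=1/\sqrt n$ on $S^n$.

\begin{lemma}\label{lem-poincare}
On a closed hypersurface with principal curvatures $\kappa_i\ge\kappa\ge0$,
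$$\int|\nabla\Ao|^2\ge2\kappa^2\int|\Ao|^2 .$$
\end{lemma}

\begin{proof}
By the Codazzi equations $\nabla A$ is totally symmetric. Hence the tensor
$$S_{ijk}=g_{ij}\nabla_kH+g_{jk}\nabla_iH+g_{ki}\nabla_jH$$
satisfies $\langle\nabla A,S\rangle=3|\nabla H|^2$. As $|S|^2=3(n+2)|\nabla H|^2$, the Cauchy--Schwarz inequality gives Huisken's inequality $(n+2)|\nabla A|^2\ge3|\nabla H|^2$. We rearrange it as
$$n|\nabla\Ao|^2=n|\nabla A|^2-|\nabla H|^2\ge2\big(|\nabla H|^2-|\nabla A|^2\big).$$
Now pair Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ with $A$ and integrate by parts, using $\operatorname{div}A=\nabla H$:
$$\int\big(|\nabla H|^2-|\nabla A|^2\big)=\int\big(H\tr A^3-|A|^4\big)=\int\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)^2 .$$
The last integral is at least $n\kappa^2\int|\Ao|^2$, because $\sum_{i<j}(\kappa_i-\kappa_j)^2=n|\Ao|^2$.
\end{proof}

On a curve $\Ao=0$, and we use instead the derivative of $H$ with respect to arclength $\ell$. Put
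$$(B,q)=\begin{cases}(\Ao,\ |A|^2-1)&\text{if }n\ge2,\\ (H_\ell,\ 4H^2-2)&\text{if }n=1,\end{cases}
\qquad\qquad E(s)=\int|B|^2 .$$
In both cases
\begin{equation}\label{eq-B}
\partial_sB=\Delta B+qB .
\end{equation}
For $n=1$ this follows from $\partial_sH=H_{\ell\ell}+H^3-H$ and $\partial_s\partial_\ell=\partial_\ell\partial_s+(H^2-1)\partial_\ell$.

\begin{proposition}\label{prop-energy}
For all large $s$,
\begin{equation}\label{eq-energy}
\frac{dE}{ds}\le\Big(-\frac4n+C\epsilon(s)\Big)E .
\end{equation}
\end{proposition}

\begin{proof}
Since $|\Ao|^2=\tr(\Ao^2)$ does not involve the metric, (\ref{eq-evolution}) and (\ref{eq-B}) give
$$\frac{dE}{ds}=-2\int|\nabla B|^2+\int(2q+n-H^2)|B|^2 .$$
If $n\ge2$, then $2q+n-H^2\le C\epsilon$, while $\int|\nabla B|^2\ge(2/n-C\epsilon)E$ by Lemma \ref{lem-poincare}. This proves (\ref{eq-energy}).

If $n=1$, then $2q+n-H^2\le4+C\epsilon$, so we need $\int B_\ell^2\ge(4-C\epsilon)E$. Let $\theta$ be the tangent angle, so that $d\theta=H\,d\ell$. As the curve is closed, $\int H^{-1}e^{i\theta}d\theta=0$. Thus $f=-\partial_\theta(H^{-1})=H^{-3}B$ is orthogonal to $1$, $\cos\theta$ and $\sin\theta$, and Wirtinger's inequality gives $\int f_\theta^2\,d\theta\ge4\int f^2d\theta$. That is,
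$$\int H^{-7}\big(B_\ell-3B^2/H\big)^2d\ell\ge4\int H^{-5}B^2\,d\ell .$$
Since $|H-1|+|B|\le C\epsilon$, we get $(1+C\epsilon)\int B_\ell^2\ge(4-C\epsilon)E$, as needed.
\end{proof}

\section{The rate of convergence to the sphere}

Write $f=\cO(e^{-\gamma s})$ if $|f|_k\le C_ke^{-\gamma s}$ for every $k$ and all $s\ge s_0$. We show that the hypersurface converges as fast as $B$ decays.

\begin{lemma}\label{lem-transfer}
If $E(s)\le Ce^{-2\gamma s}$ for some $\gamma>0$, then
$$A-\frac1{\sqrt n}I,\qquad x-\sqrt n\,\nu\qquad\text{and}\qquad x-x_\infty$$
are all $\cO(e^{-\gamma s})$.
\end{lemma}

\begin{proof}
The usual smoothing estimate for the linear equation (\ref{eq-B}) gives $B=\cO(e^{-\gamma s})$. We recall its proof. Differentiating (\ref{eq-B}), and using that all derivatives of $A$ are bounded, we find that $E_j=\int|\nabla^jB|^2$ satisfies $\frac{d}{ds}E_j\le-2E_{j+1}+C_j\sum_{i\le j}E_i$. Hence $G(\sigma)=\sum_{j=0}^m\frac{\sigma^j}{j!}E_j(s+\sigma)$ satisfies $G'\le C_mG$ on $[0,1]$. So $E_m(s+1)\le C_mE(s)$ for every $m$, and the Sobolev embedding applies.

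For $n\ge2$ the Codazzi equations give $\nabla H=\frac n{n-1}\operatorname{div}\Ao$. Thus in every dimension both $\Ao$ and $\nabla H$ are $\cO(e^{-\gamma s})$. The errors in the radius and in the center are measured by
$$y=\frac1{H^2}-\frac1n,\qquad z=x-\sqrt n\,\nu .$$
By (\ref{eq-rescaled}), (\ref{eq-evolution}) and $|A|^2=|\Ao|^2+H^2/n$,
\begin{align}
\partial_sy&=2y-2H^{-3}\Delta H-2H^{-2}|\Ao|^2,\label{eq-y}\\
\partial_sz&=z+(\sqrt n-H)\nu-\sqrt n\,\nabla H.\label{eq-z}
\end{align}
A bounded solution of $\partial_sv=av+f$, with $a>0$ constant and $f=\cO(e^{-\gamma s})$, satisfies
$$v(s)=-\int_s^\infty e^{a(s-\sigma)}f(\sigma)\,d\sigma=\cO(e^{-\gamma s}).$$
Both $y$ and $z$ are bounded, by Theorem \ref{thm-round}. So (\ref{eq-y}) gives $y=\cO(e^{-\gamma s})$, and the same bound follows for $H-\sqrt n$ and for $A-I/\sqrt n=\Ao+(H-\sqrt n)I/n$. Then (\ref{eq-z}) gives $z=\cO(e^{-\gamma s})$. Finally $\partial_sx=z+(\sqrt n-H)\nu=\cO(e^{-\gamma s})$, which we integrate from $s$ to $\infty$.
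\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Since $\epsilon(s)\to0$, (\ref{eq-energy}) gives $E\le Ce^{-2s/n}$. By Lemma \ref{lem-transfer}, $\epsilon(s)\le Ce^{-s/n}$. In particular $\epsilon$ is integrable, so (\ref{eq-energy}) in fact gives $E\le Ce^{-4s/n}$. By Lemma \ref{lem-transfer} again,
\begin{equation}\label{eq-sharp}
A-\frac1{\sqrt n}I,\quad x-\sqrt n\,\nu,\quad x-x_\infty\quad\text{are}\quad\cO(e^{-2s/n}).
\end{equation}
As for $w$, we have $w\circ\pi_s=|x|-|x_\infty|$, where the maps $\pi_s=\sqrt n\,x/|x|$ converge smoothly to the diffeomorphism $x_\infty:M\to S^n$. Hence $|w|_k\le C_ke^{-2s/n}$ for large $s$.
\end{proof}

\section{Regularity of the arrival time of an ellipsoid}

Let $M_0$ be an ellipsoid other than a sphere. Choose coordinates in which it is $\{\sum p_i^2/a_i^2=1\}$ with $a_1>a_2$. Take $M=M_0$ and let $F(\cdot,0)$ be the inclusion. By uniqueness for (\ref{eq-mcf}), $F(\cdot,t)$ commutes with the reflections in the coordinate hyperplanes. In particular $x^*=0$ and $u$ is even. Let $r_i(s)e_i$ be the point where $\tilde M_s$ meets the positive $x_i$-axis. Both remaining theorems follow from a lower bound on the difference of two semi-axes.

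\begin{proposition}\label{prop-ellipsoid}
There is $c>0$ such that $r_1(s)-r_2(s)\ge ce^{-2s/n}$ for all $s\ge s_0$.
\end{proposition}

\begin{proof}
We compare the functions
$$\varphi=x_1\nu_2-x_2\nu_1,\qquad\psi=x_1x_2$$
on the quadrant $D=\{p\in M:\ p_1>0,\ p_2>0\}$. By symmetry, $x_i=\nu_i=0$ where $p_i=0$, so $\varphi=\psi=0$ on $\partial D$. Conversely, if $x_i(p,s)=0$, then $p$ and its mirror image have the same image under an embedding, so $p_i=0$. Hence $x_1$ and $x_2$ stay positive on $D$.

\begin{step}\label{step-normal}
\emph{We have $|x_i-\sqrt n\,\nu_i|\le Ce^{-2s/n}|x_i|$ for all $s\ge s_0$.}
\end{step}

The embeddings $x(\cdot,s)$, $s\in[s_0,\infty]$, form a compact family in $C^1$, so they are uniformly bi-Lipschitz. By (\ref{eq-sharp}), the map $z=x-\sqrt n\,\nu$ therefore satisfies
$$|z(p)-z(p')|\le Ce^{-2s/n}|x(p)-x(p')| .$$
If $p'$ is the mirror image of $p$ in $\{p_i=0\}$, the two differences are $2z_i(p)e_i$ and $2x_i(p)e_i$. This gives the assertion.

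\begin{step}\label{step-barrier}
\emph{We have $\varphi\ge ce^{-2s/n}\psi$ on $D$ for all $s\ge s_0$.}
\end{step}

Since $\Delta x=-H\nu$ and $\Delta\nu=\nabla H-|A|^2\nu$, equations (\ref{eq-rescaled}) and (\ref{eq-evolution}) give
$$(\partial_s-\Delta)x_i=x_i,\qquad(\partial_s-\Delta)\nu_i=|A|^2\nu_i .$$
Moreover $\langle\nabla x_1,\nabla x_2\rangle=-\nu_1\nu_2$, and $\langle\nabla x_i,\nabla\nu_j\rangle=\langle\nabla x_i,A\nabla x_j\rangle$ is symmetric in $i$ and $j$. With $P=\partial_s-\Delta-|A|^2-1$, the product rule gives
$$P\varphi=0,\qquad P\psi=(1-|A|^2)\psi+2\nu_1\nu_2 .$$
By (\ref{eq-sharp}) and Step \ref{step-normal}, there is $C_0$ such that $P\psi\le(2/n+C_0e^{-2s/n})\psi$ on $D$. Thus $P(b\psi)\le0$ on $D$ for any $b_0>0$ and
$$b(s)=b_0\exp\Big(-\int_{s_0}^s\Big(\frac2n+C_0e^{-2\sigma/n}\Big)d\sigma\Big)\ge ce^{-2s/n}.$$
At time $s_0$ we have $\nu_i=\lambda x_i/a_i^2$ for a positive function $\lambda$ on $M$, so $\varphi=\lambda(a_2^{-2}-a_1^{-2})\psi$. Take $b_0=(a_2^{-2}-a_1^{-2})\min\lambda>0$. Then $\varphi-b\psi$ is a supersolution of $P$ on $D$ which is nonnegative at time $s_0$ and vanishes on $\partial D$. By the maximum principle it stays nonnegative.

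\medskip
To finish, write the intersection of $\tilde M_s$ with the $x_1x_2$-plane in polar coordinates as $r=r(\theta)$. By symmetry, $\nu$ lies in this plane along the curve, so $\varphi=-rr_\theta/\sqrt{r^2+r_\theta^2}$ there. For $0<\theta<\pi/2$, Step \ref{step-barrier} shows that $\varphi\ge0$, and hence that
$$-r_\theta\ge\varphi\ge ce^{-2s/n}r^2\cos\theta\sin\theta .$$
Since $r$ has a positive lower bound independent of $s$, integration over $[0,\pi/2]$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-arrival}]
Suppose that $u$ is $C^3$ near the origin. As $u$ is even, there are constants $\beta_i$ with
$$T-u(\rho e_i)=\beta_i\rho^2+o(\rho^3)\qquad\text{as }\rho\downarrow0 .$$
For $\rho=\sqrt2\,e^{-s}r_i(s)$ the left side equals $e^{-2s}$, so $2\beta_ir_i(s)^2=1+o(e^{-s})$. Since $r_i(s)\to\sqrt n$, we get $\beta_i=1/(2n)$ and $r_i(s)=\sqrt n+o(e^{-s})$. Thus $r_1-r_2=o(e^{-s})$, which contradicts Proposition \ref{prop-ellipsoid} because $2/n\le1$.

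If $u$ is $C^{2,\alpha}$ near the origin, the Taylor remainder is $O(\rho^{2+\alpha})$, and the same computation gives $r_1-r_2=O(e^{-\alpha s})$. This forces $\alpha\le2/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-optimal}]
For large $s$, both $r_1(s)-\sqrt n$ and $r_2(s)-\sqrt n$ are values of $w(\cdot,s)$. Hence $2|w(\cdot,s)|_0\ge r_1(s)-r_2(s)\ge ce^{-2s/n}$.
\end{proof}

\end{document}
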